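# Optional Pólya trees: exact posterior rates in the supremum norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Optional Pólya tree posteriors for density estimation in the supremum norm. With splits at midpoints, these posteriors are known to reach the minimax rate up to a logarithmic factor, for Hölder densities of regularity at most one that are bounded away from zero. We show that the logarithmic factor disappears if a cell may be split at one of its dyadic descendants. With polynomial leaves, a single prior then contracts at the exact minimax rate over every Hölder ball on the unit interval, whatever the regularity and with no lower bound on the density. We also determine the exact rate of the midpoint prior. Both results extend to cubes in higher dimensions. In contrast, the usual multivariate prior, which splits one coordinate at a time, misses the minimax rate by a power of the sample size.

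## 1. Introduction

The Optional Pólya tree (OPT) of Wong and Ma [16] draws a random recursive partition and distributes mass along it. Its supremum norm theory is due to Castillo and Randrianarisoa [3], following the work of Castillo and Ročková [4] on Bayesian CART. Suppose intervals of depth $l$ are halved with probability $\Gamma^{-l}$. Theorem 3.1 of [3] gives the contraction rate $(\log^2 n/n)^{\alpha/(2\alpha+1)}$ for $\alpha$-Hölder densities on $[0,1)$. It requires $\alpha\le1$, a positive lower bound on the density, a truncated tree, and $\Gamma$ above a threshold that depends on the unknown Hölder class. The minimax rate has $\log n$ in place of $\log^2n$. On the basis of a lower bound in [4], the loss is attributed in [3] to the use of trees.

The exact rate is known for some other priors:

- Spike-and-slab Pólya trees reach it for $\alpha\le1$, with a tuning constant that depends on bounds on the density [2]. See [8] for a multivariate relative.
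- An abstract sieve prior [9] and a spike-and-slab prior on the log-density [14] reach it on bounded ranges of regularities above $1/2$. The latter loses a factor $\log n$ for $\alpha\le 1/2$.

These density estimation results assume a density bounded away from zero, and [14] raises the question of what happens otherwise. For multivariate OPTs, rates in Hellinger distance are obtained in [12].

Our results are the following.

1. We add one kind of split to the OPT, which we call a *zoom*. The posterior then attains the exact minimax rate (Theorem 1). On $[0,1)$, one prior does so for all $\alpha>0$ and all Hölder densities, including those that vanish. Its hyperparameters do not depend on the class.
2. For the prior of [3], we remove the lower bound on the density, the truncation and the requirement that $\Gamma$ be large. We also prove that the rate of [3] is exact for this prior (Theorem 2).
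3. In dimension $d\ge2$, the OPT with coordinate splits is polynomially suboptimal in the supremum norm (Theorem 3).

To our knowledge, Theorem 1 is the first exact adaptive result of this kind that covers all regularities at once, and the first that allows the density to vanish.

Several ingredients come from earlier work. Partitions into dyadic cubes and rings are used in approximation theory in [6]. Polynomial leaves appear in [15], and latent states passed down a Pólya tree in [13]. Comparing a tree with its extensions follows [3, 4], and controlling masses by products along a branch follows [1].

Section 2 defines the priors and Section 3 states the rates. Section 4 discusses what remains open. The proofs are in Section 5, with auxiliary lemmas in the Appendix.

## 2. Tree-based random densities and OPTs with zooms

### 2.1. Bayesian framework

We observe $X=(X_1,\dots,X_n)$, i.i.d. with density $f_0$ and law $P_0$ on $\Omega=[0,1)^d$. Expectation under this law is $\mathbb E_0$. A prior $\Pi$ on densities $f$ gives a posterior $\Pi[\cdot\mid X]$, and $P_f$ is the law with density $f$.

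A *cube* is always a dyadic cube. A cube $A$ has level $l(A)$, volume $|A|=2^{-dl(A)}$ and children $A_1,\dots,A_{2^d}$.

### 2.2. Priors on partitions

The partition is built recursively, starting with $\Omega$ as the only *active* cube. An active cube $A$ *selects* a cube $B\subseteq A$ with probability $\pi(A,B)$, and *stops* with the remaining probability $\rho(A)$.

If $A$ stops, it is a leaf. If $A$ selects $B$, we say that $B$ is *split*, and the children of $B$ become active. When $B\ne A$, the step is a *zoom*, and the ring $R=A\setminus B$ is a leaf.

We consider two choices of $\pi$.

- **Zoom prior:** $\pi(A,B)=p\,\Gamma^{-l(B)}$ for all $B\subseteq A$, where $\Gamma>2^d$ and $0<p<1-2^d/\Gamma$.
- **Midpoint prior:** $\pi(A,B)=p\,\Gamma^{-l(B)}\mathbf 1_{B=A}$, where $\Gamma\ge1$, $0<p\le1$ and $p<\Gamma$.

No truncation is needed. All results also hold if cubes of level at least $L_{\max}$ are never split, provided $2^{dL_{\max}}\ge n/(2\log^2n)$.

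### 2.3. Prior values given the partition

Fix $a>0$. When $A$ selects $B$, the mass of $A$ is shared among the new cells by a Dirichlet vector. Each child of $B$ has parameter $a$, and the ring, if any, has parameter $a|R|/|B_1|$. Thus the children share the mass of $B$ according to $\mathrm{Dir}(a,\dots,a)$, and in a zoom, independently,
$$w:=\frac{P_f(B)}{P_f(A)}\sim\mathrm{Beta}(b,bm),\qquad b=2^da,\quad m=\frac{|R|}{|B|}\ge1 .$$

It remains to spread mass within the leaves. We use one of two sequences of degrees:

- **(D1)** $r_l=r$, a fixed nonnegative integer;
- **(D2)** $r_l=\lceil \log_2 n/(l\vee1)\rceil$.

Let $\mathcal G_A$ be the set of probability densities on $A$ that are polynomials of degree at most $r_{l(A)}$ and satisfy $\sup_Ag\le2\inf_Ag$. This set is compact and convex. Let $U_A$ be the uniform law on it.

Each active cube $A$ carries a *shape* $g_A$. The root draws its shape from $U_\Omega$. Every other active cube tosses a fair coin. It either keeps the shape of the active cube that created it, restricted and renormalised, or draws a new shape from $U_A$. On the leaf $A$ or $A\setminus B$, the density $f$ is proportional to $g_A$. Every shape satisfies $\sup_A g_A\le2\inf_A g_A$.

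For $r=0$ the shapes are constant, and both priors are OPTs in the sense of [16], the rings being regions with stopping probability one. The prior of [3] is the truncated midpoint prior with $d=1$, $r=0$ and $p=1$. If $\Gamma=1$ the tree may be infinite, but almost surely its leaves have full volume and full mass.

### 2.4. Posterior distribution

Let $N_S$ be the number of observations in a set $S$, and put $L_S(q)=\prod_{X_i\in S}\big(q(X_i)/\int_Sq\big)$. If $(S_j)$ is a partition of $S$, then
$$L_S(q)=\prod_j y_j^{N_{S_j}}L_{S_j}(q),\qquad y_j=\frac{\int_{S_j}q}{\int_Sq}.\tag{1}$$

Let $\Pi_{A,g}$ be the law of the construction inside $A$, given that $A$ is active with shape $g$. Put $\Phi(A,g)=\int L_A(f)\,d\Pi_{A,g}$. Let $S(B,g)$ be the prior mean of $L_B(f)$, given that $B$ is selected by a cube with shape $g$. It depends on $g$ only through its renormalised restriction to $B$. Finally, let $W(A,B)$ be the prior mean of $w^{N_B}(1-w)^{N_R}$. By (1),
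$$\Phi(A,g)=\rho(A)L_A(g)+\sum_{B\subseteq A}\pi(A,B)\,W(A,B)\,L_{A\setminus B}(g)\,S(B,g),\tag{2}$$
with $W(A,A)=L_\varnothing=1$. For $r=0$ the posterior is again an OPT, whose decision probabilities are proportional to the terms of (2).

When $A$ is active, the likelihood is $L_A(f)$ times $P_f(A)^{N_A}\prod_{X_i\notin A}f(X_i)$. The second factor involves neither the construction inside $A$ nor the coin and the draw that determine $g_A$. Integrating it out, we get, for any event $H$ concerning $g_A$ and the construction inside $A$,
$$\Pi[A\text{ active},\,H\mid X]\le\frac{\iint_H L_A(f)\,d\Pi_{A,g}\,\nu_A(dg)}{\int\Phi(A,g)\,\nu_A(dg)}.\tag{3}$$
Here $\nu_A\ge U_A/2$ is a probability measure that depends only on the observations outside $A$.

Keeping only the first term of (2) in the denominator gives, for any set $\mathcal H$ of shapes,
$$\Pi[A\text{ active, selects }B,\ g_A\in\mathcal H\mid X]\le\frac{\pi(A,B)}{\rho(A)}\,\frac{W(A,B)\,\bar S}{\inf_{g\in\mathcal H}L_A(g)/L_R(g)}.\tag{4}$$
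Here $\bar S$ is the average of $S(B,g)$ over $\mathcal H$ with weights $L_R(g)\nu_A(dg)$. Given the observations outside $B$, it is a probability density on $B^{N_B}$.

### 2.5. Notation and function spaces

For $\alpha,K>0$ and $\mu\ge0$, let $\mathcal F(\alpha,K,\mu)$ be the set of densities $f\ge\mu$ on $\Omega$ with the following two properties. All partial derivatives of order at most $\lceil\alpha\rceil-1$, including $f$ itself, are bounded by $K$. Those of order $\lceil\alpha\rceil-1$ are Hölder of exponent $\alpha-\lceil\alpha\rceil+1$ with constant $K$.

For $d=1$ and $\alpha\le1$, the class of [3] with radius $K$ is contained in $\mathcal F(\alpha,K+1,\mu)$. Set
$$\varepsilon_n=\Big(\frac{\log n}{n}\Big)^{\frac{\alpha}{2\alpha+d}},\qquad \bar\varepsilon_n=\Big(\frac{\log^2 n}{n}\Big)^{\frac{\alpha}{2\alpha+d}}.$$
For $K>1>\mu$, the minimax rate over $\mathcal F(\alpha,K,\mu)$ in the supremum norm is $\varepsilon_n$ [10, 11].

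## 3. Posterior contraction rates for OPTs

### 3.1. The exact minimax rate

The upper bounds use the condition
$$\mu>0\qquad\text{or}\qquad \alpha(d-1)<d.\tag{H}$$
It holds automatically when $d=1$ or $\alpha\le1$.

**Theorem 1.** *Let $\Pi$ be a zoom prior. Let $\alpha>0$ be arbitrary under (D2), and let $0<\alpha\le r+1$ under (D1). Let $K>0$ and $\mu\ge0$, and assume (H). There are $M,\gamma>0$ such that, for $n$ large enough,*
$$\sup_{f_0\in\mathcal F(\alpha,K,\mu)}\mathbb E_0\,\Pi\big[\|f-f_0\|_\infty>M\varepsilon_n\mid X\big]\le n^{-\gamma}.$$

For example, on $[0,1)$ the choices $a=1$, $\Gamma=4$, $p=1/4$ and (D2) give the minimax rate on every Hölder ball. Under (D1) the untruncated prior does not depend on $n$, and for $r=0$ it is conjugate.

To see why zooms help, consider a local feature of $f_0$ at depth of order $\log n$. The midpoint prior reaches it through that many splits, each costing order $\log n$ in log marginal likelihood. The zoom prior needs a bounded number of splits. The difficulty is to show that zooms do not also isolate accidental clusters of observations, especially where $f_0$ is small.

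### 3.2. The midpoint prior

**Theorem 2.** *Let $\Pi$ be a midpoint prior.*

*(i) Let $\alpha,K,\mu$ be as in Theorem 1, and assume $\Gamma>1$ or $\mu>0$. Then the conclusion of Theorem 1 holds with $\bar\varepsilon_n$ in place of $\varepsilon_n$.*

*(ii) Let $r=0$, $\alpha\le1$ and $K>1>\mu$. There is $M'>0$ such that*
$$\inf_{f_0\in\mathcal F(\alpha,K,\mu)}\mathbb E_0\,\Pi\big[\|f-f_0\|_\infty\le M'\bar\varepsilon_n\mid X\big]\to0 .$$

Part (i) contains the contraction theorem of [3]. It also covers constant stopping probabilities ($\Gamma=1$) when $\mu>0$. Part (ii) is the density analogue of the lower bound in [4], which was anticipated in [3] without proof.

### 3.3. Coordinate splits

The multivariate OPT of [16] uses rectangles. A rectangle obtained after $l$ halvings is split with probability $p\Gamma^{-l}$. It is then halved along a uniformly chosen coordinate, with a $\mathrm{Beta}(a,a)$ mass ratio. The density is constant on the leaves. We allow any $\Gamma\ge1$, $0<p\le1$ with $p<\Gamma$, and $a>0$.

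**Theorem 3.** *Let $\Pi$ be this prior, with $d\ge2$. Let $0<\alpha\le1$, $K>1>\mu$ and $s\in\{1,\dots,d-1\}$. There is $M'>0$ such that*
$$\inf_{f_0\in\mathcal F(\alpha,K,\mu)}\mathbb E_0\,\Pi\Big[\|f-f_0\|_\infty\le M'\Big(\frac{\log n}{n}\Big)^{\frac{\alpha}{2\alpha+d+s(d-s)/(2\alpha)}}\ \Big|\ X\Big]\to0 .$$

For Lipschitz densities on the square, the exponent is $2/9$, against the minimax exponent $1/4$. The cause is a weak oscillation in some coordinates, which makes the posterior use thin cells. Cutting all of them to resolve a taller bump in the other coordinates is then too costly. This differs from the noise-driven failure of greedy CART in [5].

## 4. Discussion

The extra logarithm in [3] is exact for midpoint splits, but it is not inherent in OPTs. In higher dimensions, the extension suggested in [3] holds for cubes and fails for coordinate splits.

Some cases are not settled here. For $d\ge2$, we do not treat vanishing densities with $\alpha\ge d/(d-1)$, and we have no upper bound matching Theorem 3. Theorem 2 leaves out the case $\Gamma=1$, $\mu=0$. The prior that covers all regularities at once depends on $n$ through its degrees, and polynomial leaves are not conjugate.

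## 5. Proof of the main results

Below, $c$ is a generic large constant and $\gamma$ a generic small positive constant. Both depend only on the prior and on $(\alpha,K,\mu,d)$, and $n$ is large. An event $H$ holds *with high probability* (w.h.p.) if $\mathbb E_0\Pi[H^c\mid X]\le n^{-\gamma}$. We write $\lambda_C=nP_0(C)$ and $\beta=\alpha\wedge1$, so that $f_0$ is $\beta$-Hölder.

### 5.1. Local scales

Let $\tau=\varepsilon_n/\log^5n$. A point $x$ is *regular* if $F:=f_0(x)\ge\tau$, and *low* otherwise. If $\mu>0$, there are no low points.

Fix $0<\theta\le\alpha/(2\alpha+d)$. If $\mu=0$, condition (H) lets us also require $\alpha(d/\beta-1+2\theta)<d$. Let $I=I(x)$ be the largest cube containing $x$ whose volume is at most
$$F^{1-2\theta}\varepsilon_n^{d/\alpha}\quad(x\text{ regular}),\qquad\qquad \frac1{n\tau}\quad(x\text{ low}).$$
In both cases $n^{\gamma-1}\le|I|\le n^{-\gamma}$.

We have $n\varepsilon_n^{2+d/\alpha}=\log n$. At a regular point, $\tau\vee\mu\le F\le K$ and the choice of $\theta$ give
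$$|I|\le n^{-\gamma}F^{d/\beta},\qquad nF|I|\ge n^{\gamma},\qquad |I|^{\alpha/d}\lesssim F^\theta\varepsilon_n\asymp\sqrt{\frac{F\log n}{n|I|}}.\tag{5}$$
At a low point, $1+d/\alpha>d/\beta$ gives $|I|\le n^{-\gamma}\tau^{d/\beta}$. Hence
$$f_0\le2\tau\quad\text{on every cube containing $x$ of volume at most }|I|\log^5n.\tag{6}$$

A *window* for $x$ is a cube $I'\ni x$ with $|I|/\log n\le|I'|\le|I|\log n$. At a regular point, (5) gives $f_0=F(1+O(n^{-\gamma}))$ on every window.

For the zoom prior, set $\Lambda(C)=\log n$. For the midpoint prior, set $\Lambda(C)=(1+l(C)-l(A))\log n$, where $A$ is the smallest active cube containing $C$. Passing from a cube to a child increases $\Lambda$ by an amount between $0$ and $\log n$.

### 5.2. Proof of Theorem 1 and Theorem 2(i)

We work on the intersection of the events of Lemmas 3 to 6 below. Fix $x$, and consider the decreasing sequence of active cubes containing $x$.

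By Lemma 6, each term $A$ with $|A|\ge|I|/\log n$ is followed, if at all, by a term of volume at least $2^{-d}\eta\min(|A|,|I|)$. For the midpoint prior this is trivially true with $\eta=1$. So the first term contained in $I$, if there is one, is a window. By Lemma 5, fewer than $k$ terms follow it. The sequence therefore ends with a cube $A$ such that
$$|A|\ge(2^{-d}\eta)^k|I|.$$
This cube either stops or selects a cube that does not contain $x$. Thus $x$ lies in the leaf that $A$ produces. Let $I'$ be the smaller of $A$ and $I$.

*Low points.* Some child $C$ of $I'$ lies in this leaf. The bound on shapes, Lemma 3(b) and (6) give
$$f(x)\le\frac{2P_f(C)}{|C|}\lesssim\tau+\frac{\log^5n}{n|I|}\lesssim\varepsilon_n .$$
Since $f_0(x)<\tau$, we get $|f(x)-f_0(x)|\lesssim\varepsilon_n$.

*Regular points, zoom prior.* Lemma 4 and (5) give $|f(x)-f_0(x)|\lesssim F^\theta\varepsilon_n\lesssim\varepsilon_n$.

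*Regular points, midpoint prior.* Now let $I'$ be the largest cube with $x\in I'\subseteq A$ and $|I'|\le|I|(\log n)^{d/(2\alpha+d)}$. Then $|I'|^{\alpha/d}\lesssim\bar\varepsilon_n$.

If $I'=A$, then $\Lambda(I')=\log n$, and the term $Fu$ of Lemma 4 is $O(\varepsilon_n)$. Otherwise $|I'|\asymp|I|(\log n)^{d/(2\alpha+d)}$ and $\Lambda(I')\lesssim\log^2n$, so that
$$Fu\lesssim\varepsilon_n(\log n)^{\frac12-\frac{d}{2(2\alpha+d)}}=\bar\varepsilon_n .$$
All these bounds are uniform in $x$ and $f_0$. ∎

We now prove the lemmas. The first shows that the zoom prior does not split cubes that are expected to be empty.

**Lemma 1.** *For the zoom prior, there is $c_0>0$ such that, whenever $B\subseteq A$ and $n|B|\big(\sup_Bf_0+P_0(A)/|A|\big)\le c_0$,*
$$\mathbb E_0\,\Pi[A\text{ active, selects }B\mid X]\lesssim\Gamma^{-l(B)}.$$

*Proof.* Suppose $B\neq A$. Every shape satisfies $g\ge1/(2|A|)$ and $\int_Rg\ge(1+2/m)^{-1}$. Therefore
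$$L_A(g)/L_R(g)\ge(2|A|)^{-N_B}(1+2/m)^{-N_R}.$$
Moreover, the moments of the Beta law give
$$W(A,B)\le\prod_{i<N_B}\frac{b+i}{b(m+1)+i}\le N_B!\,\Big(\frac{c|B|}{|A|}\Big)^{N_B}.$$
By (4), the posterior probability is at most a constant times
$$\Gamma^{-l(B)}\,N_B!\,(c|B|)^{N_B}\,\bar S\,(1+2/m)^{N_R}.$$
This also holds for $B=A$, with the last factor removed.

On $\{N_B=j\}$, integrate first over the observations in $B$, using that $\bar S$ is a probability density. The expectation of the last display is then at most
$$\Gamma^{-l(B)}\sum_{j\ge0}\Big(cn|B|\sup_Bf_0\Big)^j\,\exp\big(2nP_0(A)/m\big).$$
Since $1/m\le2|B|/|A|$, this is $O(\Gamma^{-l(B)})$ when $c_0$ is small. ∎

A cube $B$ lies in $l(B)+1$ cubes, and $\Gamma>2^d$. So for each $\gamma>0$ there is $\gamma'>0$ with
$$\sum_{B\subseteq A,\ |B|\le n^{-\gamma}}\Gamma^{-l(B)}\le n^{-\gamma'},\tag{7}$$
the sum being over pairs $(A,B)$. As $f_0\le K$, Lemma 1 shows that under the zoom prior, w.h.p., no cube of volume less than $n^{-2}$ is split.

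The next lemma says that a posterior draw fits the data inside every cube, split or not. For a cube $C$, put $Y_i=P_f(C_i)/P_f(C)$ and define $\Delta_C$ by
$$e^{\Delta_C}\prod_iY_i^{N_{C_i}}=\max_y\prod_iy_i^{N_{C_i}},$$
where the maximum is over probability vectors $y$.

**Lemma 2.** *W.h.p., $\Delta_C\le c\Lambda(C)$ for all cubes with $|C|\ge\log^3n/n$.*

*Proof.* Fix $C\subseteq A$ and a shape $g$ of $A$. Let $H$ be the event that no smaller active cube contains $C$ and that $A$ does not select a cube of volume less than $n^{-2}$. On $H$, the value of $\Lambda(C)$ is determined by $A$ and $C$. We show that, for all data,
$$\int_He^{\Delta_C}L_A(f)\,d\Pi_{A,g}\le e^{c\Lambda(C)}\Phi(A,g).\tag{8}$$
The lemma then follows from (3), Markov's inequality and a union bound over the at most $n^2$ pairs $(A,C)$.

If $A$ selects $C$, the factor $e^{\Delta_C}$ replaces the Dirichlet integral at $C$ by the maximum of its integrand. By Lemma 7(a), this case contributes at most $n^c\Phi(A,g)$.

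Two cases remain on $H$.

- The cube $A$ stops. Put $q=g$ and $Z=L_A(g)$.
- The cube $A$ zooms to a cube $B$ that does not contain $C$, with mass ratio $w$. Let $q$ be the density on $A$ that is uniform on $B$, gives $B$ mass $w$, and is proportional to $g$ on $R$. Put $Z=w^{N_B}(1-w)^{N_R}L_R(g)S(B,g)$.

In both cases $q$ determines $\Delta_C$. Let $Q$ be the law with density $q$.

*Refining the tree.* Let $T$ be a finite family of subcubes of $A$, all containing $C$ or $B$. Assume that $C\in T$, and that $T$ contains the smallest common ancestor of any two of its members. In the second case, assume also $B\in T$.

Consider the draws from $\Pi_{A,g}$ in which every active cube not strictly inside $B$ keeps the shape $g$ and selects the largest member of $T$ that it contains, stopping if there is none. Their contribution to $\Phi(A,g)$ is a product of:

- the probabilities of these decisions, together at least $n^{-c|T|}$;
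- a factor $W$ for each zoom;
- a Dirichlet integral for each member of $T\setminus\{B\}$;
- a factor $L_{R'}(g)$ for each leaf $R'$ outside $B$;
- in the second case, the factor $S(B,g)$.

Bound the $W$'s and the Dirichlet integrals from below by Lemma 7, at the proportions given by $Q$. At $C$, use instead the maximising proportions, which gains the factor $e^{\Delta_C}$. By (1), the remaining likelihood factors multiply to $Z$. Thus
$$e^{\Delta_C}Z\le n^{c|T|}\exp\Big(b\sum J(A',B')\Big)\,\Phi(A,g),\tag{9}$$
where the sum is over the zooms $A'\to B'$ just made, and
$$J(A',B')=\frac{|A'|}{|B'|}\log\Big(1+\frac{Q(B')}{Q(A'\setminus B')}\Big).$$
If $q$ is proportional to $g$ on all of $A'$, then $J(A',B')\le4$.

*First case.* For the midpoint prior, take for $T$ all cubes between $C$ and $A$, so that there is no zoom. For the zoom prior, take $T=\{C\}$. In both situations, (9) gives the bound required in (8).

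*Second case.* Let $D$ be the smallest cube containing $B$ and $C$. Let $T$ consist of $C$, $D$, $B$ and the first five ancestors of $B$, as far as these lie in $A$. A zoom can only lead to $C$, to $D$ or to the fifth ancestor of $B$.

If $C$ is disjoint from $B$, a zoom to $C$ starts from a child of $D$ contained in $R$, and has $J\le4$. There are at most two other zooms $A'\to B'$, and they satisfy $B'\supset B$ and $|B'|\ge32|B|$. On $R$, the density $q$ is within a factor $2$ of $(1-w)/|R|$. Hence
$$\frac{Q(B')}{Q(A'\setminus B')}\le\frac{4|A|}{|A'|}\,\frac{w}{1-w}+\frac{8|B'|}{|A'|}.$$
Use the inequality $\log(1+ty+z)\le t\log(1+y)+z$, valid for $t\ge1$ and $y,z\ge0$. With $J_0=(m+1)\log\frac1{1-w}$, it gives
$$J(A',B')\le\frac{4|B|}{|B'|}J_0+8\le\frac{J_0}{8}+8 .$$
So (9) yields
$$e^{\Delta_C}Z\le n^ce^{bJ_0/4}\Phi(A,g)\le n^c(1-w)^{-bm/2}\Phi(A,g).$$
The prior mean of $(1-w)^{-bm/2}$ is the ratio of Beta functions $\mathrm B(b,bm/2)/\mathrm B(b,bm)$, which is bounded uniformly in $m\ge1$. Integrating over $w$ and summing over $B$ with weights $\pi(A,B)$ proves (8). ∎

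**Lemma 3.** *W.h.p., the following hold for every cube $C$.*

*(a) If $\lambda_C\ge\log^5n$, then*
$$\Big|\frac{P_f(C)}{P_0(C)}-1\Big|\lesssim\sum_{C'\supseteq C}\sqrt{\frac{\Lambda(C)}{\lambda_{C'}}}=o(1).$$

*(b) $P_f(C)\lesssim P_0(C)+\log^5n/n$ and $P_0(C)\lesssim P_f(C)+\log^5n/n$.*

*Proof.* Suppose $\lambda_C\ge\log^5n$, so that Lemma 2 applies to $C$. The Kullback–Leibler divergence dominates the squared Hellinger distance, so
$$\sum_i\big(\sqrt{N_CY_i}-\sqrt{N_{C_i}}\big)^2\le\Delta_C.$$
Lemma 10 gives $|\sqrt{N_C}-\sqrt{\lambda_C}|\lesssim\sqrt{\log n}$, and likewise for the children. Therefore
$$\big|\sqrt{\lambda_CY_i}-\sqrt{\lambda_{C_i}}\big|\lesssim\sqrt{\Lambda(C)}.\tag{10}$$
Divide by $\sqrt{\lambda_{C_i}}$ and multiply along the branch from $\Omega$ to the cube in (a). This proves (a), since the sum there has $O(\log n)$ terms, each $O(\log^{-3/2}n)$.

For (b), only the first inequality in the case $\lambda_C<\log^5n$ remains. It suffices to treat a maximal such cube. Write it as $C_i$, where $\lambda_C\geq\log^5 n$ now refers to its parent. By (a) and (10),
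$$nP_f(C_i)\le2\lambda_CY_i\lesssim\lambda_{C_i}+\Lambda(C)\lesssim\log^5n.\qquad∎$$

**Lemma 4.** *W.h.p., the following holds. Let $x$ be regular, and let $I'$ be a window for $x$ contained in an active cube $A$. Suppose that $A$ stops or selects a cube not containing $I'$. Let $\varphi$ be the multiple of $g_A$ that equals $f$ on the leaf produced by $A$, and put $u=\sqrt{\Lambda(I')/(nF|I'|)}$. Then $P_f(C)/P_0(C)=1+O(u)$ for all cubes $C\supseteq I'$, and*
$$\sup_{I'}|\varphi-f_0|\lesssim Fu+|I'|^{\alpha/d}.$$

*Proof.* Let $C$ be a cube containing $I'$, or a descendant of $I'$ a bounded number of generations below it. We bound the sum in Lemma 3(a).

The ancestors $C'$ of volume at most a small multiple of $F^{d/\beta}$ satisfy $P_0(C')\ge F|C'|/2$. They contribute a geometric sum of order $u$. The other $O(\log n)$ ancestors satisfy $P_0(C')\gtrsim F^{1+d/\beta}\ge n^\gamma F|I|$ by (5), and contribute $o(u)$. Hence $P_f(C)/P_0(C)=1+O(u)$.

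Some child of $I'$ lies in the leaf. Divide that child into $2^{dj}$ equal cubes, where $2^j>r_*$ and $r_*$ is the constant of Lemma 9. The average of $\varphi-f_0$ over each of these cubes is $O(Fu)$. In particular $\varphi\lesssim F$ on $I'$.

By Lemma 9 and Taylor's formula, on $I'$ the function $\varphi-f_0$ is within $O(F/n+|I'|^{\alpha/d})$ of a polynomial of degree at most $r_*$. Such a polynomial is determined by its averages over the $2^{dj}$ cubes. Equivalence of norms in finite dimension, after rescaling $I'$ to unit size, gives the result. ∎

The last two lemmas prevent the tree from going much below the scale $I(x)$.

**Lemma 5.** *There is an integer $k$ such that, w.h.p., the following holds for all $x$. No active window $A\subseteq I(x)$ for $x$ contains a chain of $k$ nested split cubes.*

*Proof.* There are at most $2n$ candidate cubes $A$. Fix one, with an associated point $x$. We first find $q\in\mathcal G_A$ such that, in the notation of Lemma 8, $\lambda_A\chi^2\lesssim\log n$.

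If $x$ is low, take $q$ uniform. Then $\lambda_A\chi^2\le n|A|\sup_Af_0\le2$ by (6).

If $x$ is regular, take the normalised Taylor polynomial of $f_0$ at $x$, of degree $\min(r_{l(A)},\lceil\alpha\rceil-1)$. The Taylor error on $A$ is $O(|A|^{\alpha/d}+1/n)$, because $2^{-lr_l}\le1/n$ under (D2). This error is $o(F)$, so $q\in\mathcal G_A$. By (5),
$$\lambda_A\chi^2\lesssim n|A|\,\big(|A|^{2\alpha/d}+n^{-2}\big)/F\lesssim\log n.$$

We have $\nu_A\ge U_A/2$, $\rho(A)\gtrsim1$ and $r_{l(A)}\le r_*$. So Lemma 7(c) shows that the denominator in (3) is at least $n^{-c}L_A(q)$. By Lemma 8, for any event $H$,
$$\mathbb E_0\,\Pi[A\text{ active},H\mid X]\le n^c\sup_g\Pi_{A,g}(H)^{1/2}.\tag{11}$$

Suppose $\Gamma>1$, and let $H$ be the event that $A$ contains a chain of $k$ nested split cubes. Every active cube inside $A$ selects a cube with prior probability at most $c\Gamma^{-l(A)}\le n^{-\gamma}$. Thus $\Pi_{A,g}(H)\le(2^dn^{-\gamma})^k$. For $k$ large, (11) is at most $n^{-2}$, and a union bound concludes.

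Suppose $\Gamma=1$, so that the prior is the midpoint prior and $\mu>0$. By Lemma 3(a) and (5), w.h.p. all Dirichlet weights in the first $k$ generations below $A$ are within $n^{-\gamma}$ of $2^{-d}$, where $\gamma$ does not depend on $k$. We may therefore take for $H$ the event that there is a chain of $k$ consecutive splits starting at $A$, all with such weights. Its prior probability is at most $(cn^{-\gamma})^k$, and we conclude as before. ∎

**Lemma 6.** *For the zoom prior, there is $\eta\in(0,1)$ such that, w.h.p., the following holds. If an active cube $A$ selects $B$, and $x\in B$ satisfies $|A|\ge|I(x)|/\log n$, then $|B|>\eta\min(|A|,|I(x)|)$.*

*Proof.* Consider the pairs $(A,B)$ for which some $x\in B$ would contradict the statement, and fix one such $x$ for each pair. We may assume $|B|\ge n^{-2}$. The constants below do not depend on $\eta$, which is small.

*Low points.* We first show that, on the event of Lemma 3, $A$ can select $B$ only if $P_0(A)\lesssim\tau|A|$. Let $I^*$ be the largest cube containing $x$ of volume at most $|I|\log^5n$, so that $\tau|I^*|\asymp\log^5n/n$.

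If $A\subseteq I^*$, the claim follows from (6). Otherwise, Lemma 3(b) and (6) give $P_f(I^*)\lesssim\tau|I^*|$. A child of $I^*$ lies in the ring $R$, so $f\lesssim\tau$ on all of $R$. Hence $P_f(A)\lesssim\tau|A|$, and Lemma 3(b) gives the claim.

For the pairs satisfying the claim,
$$n|B|\Big(\sup_Bf_0+\frac{P_0(A)}{|A|}\Big)\lesssim n\eta|I|\tau\le\eta.$$
Lemma 1 and (7) show that, w.h.p., none of them is selected.

*Regular points.* Let $I'$ be the smaller of $A$ and $I$, and put $u=\sqrt{\log n/(nF|I'|)}$. By (5), $u=o(1)$ and $|I'|^{\alpha/d}\lesssim Fu$.

Suppose that $A$ selects $B$ and that the event of Lemma 4 holds. Then $\varphi/f_0=1+O(u)$ on $I'$. Since $\varphi=f$ on $A\setminus I'$,
$$\int_A\varphi=P_f(A)-P_f(I')+\int_{I'}\varphi=P_0(A)(1+O(u)).$$
So $g_A=\varphi/\int_A\varphi$ belongs to the deterministic set
$$\mathcal H=\Big\{g:\ \sup_B|v_g|\le cu\Big\},\qquad v_g=\frac{g\,P_0(A)}{f_0}-1 .$$

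We now bound the denominator in (4). Let $Z_0=L_A(f_0)/L_R(f_0)$. For $g\in\mathcal H$, write $v=v_g$ and $z=\int_Bvf_0/P_0(R)$. Then
$$\frac{L_A(g)}{L_R(g)}=Z_0\,(1-z)^{N_R}\prod_{X_i\in B}(1+v(X_i)).$$
Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, the logarithm of the factor multiplying $Z_0$ is at least
$$\Big(\sum_{X_i\in B}v(X_i)-n\int_Bvf_0\Big)-z\big(N_R-nP_0(R)\big)-\sum_{X_i\in B}v(X_i)^2-N_Rz^2.\tag{12}$$

We have $u^2\lambda_B\lesssim\eta\log n$, $|z|\lesssim u\lambda_B/\lambda_A$ and $\lambda_A\ge n^\gamma$. By Lemma 9, $v$ is within $O(1/n)$ of the space $V_B$ of Lemma 10. On the event of Lemma 10, uniformly over $g\in\mathcal H$:

- the first term of (12) is $O\big(u\sqrt{\lambda_B\log n}+u\log n+1\big)$;
- the second is $O\big(|z|\sqrt{\lambda_A\log n}\big)=O\big(u\sqrt{\lambda_B\log n}\big)$;
- the last two are $O\big(u^2(\lambda_B+\log n)\big)$.

Thus (12) is at least $-c\sqrt\eta\log n$ for large $n$. On this event, the right side of (4) is at most
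$$c\,n^{c\sqrt\eta}\,\Gamma^{-l(B)}\,\frac{W(A,B)\,\bar S}{Z_0}.$$

By (1), $Z_0=w_0^{N_B}(1-w_0)^{N_R}L_B(f_0)$, where $w_0=P_0(B)/P_0(A)$. Given the observations outside $B$, the ratio $\bar S/L_B(f_0)$ has mean at most one. Given $N_A$, so does $W(A,B)/(w_0^{N_B}(1-w_0)^{N_R})$. Hence $\mathbb E_0[W(A,B)\bar S/Z_0]\le1$.

By (7), the sum of the expectations over all pairs is $O(n^{c\sqrt\eta-\gamma'})$, where $\gamma'$ does not depend on $\eta$. It suffices to take $\eta$ small. ∎

### 5.3. Proofs of the lower bounds

A *bump* on a cube, dyadic or not, means a rescaled copy of a fixed smooth function with support inside the cube, integral zero and range $[-1,1]$. The constant $c_*>0$ is small enough for the densities below to lie in $\mathcal F(\alpha,K,\mu)$.

*Proof of Theorem 2(ii).* Let $l$ be the smallest integer with $n2^{-(2\alpha+d)l}\le c_1\log^2n$, where $c_1$ is to be chosen. Let $\psi$ be a bump on a cube $C$ of level $l$. Set $\delta=c_*2^{-l\alpha}\asymp\bar\varepsilon_n$ and $f_0=1+\delta\psi$.

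On $H=\{\|f-f_0\|_\infty<\delta/2\}$, the density $f$ is not constant on $C$, so all ancestors of $C$ are split. Also $|f-1|\le2\delta$, so the Dirichlet weights of these splits are within $O(\delta)$ of $2^{-d}$. Hence
$$\Pi(H)\le(c\delta)^l\le e^{-c_2\log^2n},$$
where $c_2>0$ does not depend on $c_1$.

Splitting the root once and then stopping shows, by Lemma 7(a), that $\int L_\Omega\,d\Pi\ge n^{-c}L_\Omega(1)$. For $q=1$ we have $n\chi^2\le c_*^2c_1\log^2n$. Lemma 8 gives $\mathbb E_0\Pi[H\mid X]\to0$ when $c_1$ is small. ∎

*Proof of Theorem 3.* Write $x=(y,z)\in[0,1)^s\times[0,1)^{d-s}$. Let $i$ and $j_2$ be large fixed integers, to be chosen in this order.

*The density.* For an integer $j_1$, put
$$\sigma(y)=\prod_{h\le s}\sin(2\pi2^{j_1}y_h),\qquad\delta_1=c_*2^{-j_1\alpha},\qquad G=2^{s(j_1+i)}.$$
Take $j_1$ minimal such that $n\delta_1^24^{-i}\le G\log n$. The two sides are then of the same order, with constants independent of $i$.

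Let $\psi(z)$ consist of one bump of side $t$ inside each cube of level $j_2$ of $[0,1)^{d-s}$. Put $\delta=c_*t^\alpha$, and choose $t$ so that $\delta^2(2^{j_2}t)^{d-s}=\delta_1^24^{-i}$. Define
$$f_0=1+\delta_1\sigma(y)+\delta\psi(z).$$
We have
$$\delta_1\asymp\Big(\frac{\log n}{n}\Big)^{\frac{\alpha}{2\alpha+s}},\qquad \delta\asymp\delta_1^{\frac{2\alpha}{2\alpha+d-s}}.$$
So $\delta\gg\delta_1$, and $\delta$ has the order stated in the theorem.

Let $q$ be the histogram obtained by averaging $1+\delta_1\sigma$ over the $G$ cubes of level $j_1+i$ in the variable $y$. Then $n\chi^2\lesssim n\delta_1^24^{-i}\le G\log n$. A tree with these $G$ cells as leaves, together with Lemma 7(a), gives $\int L_\Omega\,d\Pi\ge e^{-cG\log n}L_\Omega(q)$. In Lemma 8 we therefore have
$$\kappa^{-1}e^{n\chi^2}\le e^{c_1G\log n},\tag{13}$$
with $c_1$ independent of $i$ and $j_2$.

*The posterior detects $\sigma$.* Call *box* the product of a cube of level $j_1$ in $y$ and a cube of level $j_2$ in $z$. There are $O(G)$ boxes. Let $H_1$ be the set of $f$ for which $\sigma f$ has integral zero on at least half of the boxes.

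For every union $V$ of half of the boxes, $\int_V\sigma f_0=2^{-s-1}\delta_1$. Let $\phi=1$ if the empirical mean of $\sigma\mathbf 1_V$ is at most $2^{-s-2}\delta_1$ for some such $V$, and $\phi=0$ otherwise. Hoeffding's inequality gives
$$\mathbb E_0\phi\le2^{O(G)}e^{-c_24^iG\log n},\qquad\sup_{f\in H_1}\mathbb E_f(1-\phi)\le e^{-c_24^iG\log n},$$
where $c_2>0$ does not depend on $i$ or $j_2$. Choose $i$ with $c_24^i>c_1$. Lemma 8 and (13) give $\mathbb E_0\Pi[H_1\mid X]\to0$.

*It cannot also detect $\psi$.* Let $H_2$ be the event that $f\notin H_1$ and $\|f-f_0\|_\infty<\delta/2$.

A box on which $\sigma f$ has nonzero integral must meet a leaf whose sides in all $y$-directions are shorter than $2^{-j_1}$. On $H_2$, the $z$-projection of a leaf cannot contain a cube of level $j_2$, because $\delta\psi$ oscillates by $2\delta$ on such a cube. So each of these leaves has a $z$-side shorter than $2^{-j_2}$, and meets at most $2^{(d-s-1)j_2}$ boxes.

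There are $2^{sj_1+(d-s)j_2}$ boxes in all. Hence on $H_2$ the tree has at least $2^{sj_1+j_2-1}$ leaves, and at least $G'=2^{j_2-2-si}G$ splits. Since $|f-1|\le3\delta$, every split has mass ratio within $O(\delta)$ of $1/2$. There are at most $4^{G'}$ binary trees with $G'$ internal nodes, so
$$\Pi(H_2)\le(c\delta)^{G'}\le\exp\big(-c_32^{j_2-si}G\log n\big),$$
where $c_3>0$ does not depend on $j_2$. For $j_2$ large, Lemma 8 and (13) give $\mathbb E_0\Pi[H_2\mid X]\to0$. Finally, $\{\|f-f_0\|_\infty<\delta/2\}\subseteq H_1\cup H_2$. ∎

## Appendix. Miscellaneous

**Lemma 7.** *The following hold for all data.*

*(a) If $\sum_i N_i\le n$, the $\mathrm{Dir}(a,\dots,a)$ mean of $\prod_iY_i^{N_i}$ is at least $n^{-c}\max_y\prod_iy_i^{N_i}$.*

*(b) If $B\subsetneq A$ and $|B|\ge n^{-2}$, then for every $w\in(0,1)$,*
$$W(A,B)\ge n^{-c}(1-w)^{b|A|/|B|}\,w^{N_B}(1-w)^{N_R}.$$

*(c) For $q\in\mathcal G_A$, we have $\int L_A(g)\,U_A(dg)\ge\frac14n^{-\dim\mathcal G_A}L_A(q)$.*

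*Proof.* (a) Restrict the integral to $Y=(1-1/n)y+y'/n$, with $y'$ in a fixed ball inside the open simplex. This set has prior mass at least $n^{-c}$. On it, the integrand is at least $(1-1/n)^n\prod_i y_i^{N_i}$.

(b) Restrict the integral to $w'=(1-n^{-2})w+n^{-2}t$, with $t\in[1/4,3/4]$. Since $1\le m\le n^2$, the Beta density there is at least
$$w'^{\,b}(1-w')^{bm}/\mathrm B(b,b)\ge n^{-c}(1-w)^{bm}.$$
The integrand is at least $(1-n^{-2})^nw^{N_B}(1-w)^{N_R}$.

(c) By convexity, $(1-1/n)q+\mathcal G_A/n$ is a subset of $\mathcal G_A$. It has mass $n^{-\dim\mathcal G_A}$, and on it $L_A(g)\ge(1-1/n)^nL_A(q)$. ∎

The next lemma is a local version of the standard fact that sets of very small prior mass have small posterior mass; see [7, Chapter 8].

**Lemma 8.** *Let $\tilde\Pi$ be a prior on the construction in a cube $A$, possibly depending on the observations outside $A$. Let $q$ be a positive density on $A$, and suppose that $\int L_A\,d\tilde\Pi\ge\kappa L_A(q)$ for a constant $\kappa>0$. Put $\chi^2=\int_A(f_0/P_0(A)-q)^2/q$, with $\chi^2=0$ if $P_0(A)=0$. Then*
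$$\mathbb E_0\,\frac{\int_HL_A\,d\tilde\Pi}{\int L_A\,d\tilde\Pi}\le\Big(\kappa^{-1}e^{\lambda_A\chi^2}\,\mathbb E_0\tilde\Pi(H)\Big)^{1/2}.$$
*If $A=\Omega$ and $\phi$ is a $\{0,1\}$-valued test, the same bound holds with the ratio multiplied by $1-\phi$ and with $\tilde\Pi(H)$ replaced by $\sup_{f\in H}\mathbb E_f(1-\phi)$.*

*Proof.* The ratio is at most $\min(1,\xi\zeta)\le\sqrt{\xi\zeta}$, where
$$\xi=\frac{L_A(f_0)}{\kappa L_A(q)},\qquad\zeta=\frac{\int_HL_A\,d\tilde\Pi}{L_A(f_0)}.$$
We have $\mathbb E_0\xi=\kappa^{-1}\mathbb E_0(1+\chi^2)^{N_A}\le\kappa^{-1}e^{\lambda_A\chi^2}$. Conditioning on the observations outside $A$ gives $\mathbb E_0\zeta\le\mathbb E_0\tilde\Pi(H)$. For the second statement, $\mathbb E_0[(1-\phi)\zeta]\le\sup_{f\in H}\mathbb E_f(1-\phi)$. Apply the Cauchy–Schwarz inequality. ∎

**Lemma 9.** *There is a constant integer $r_*\ge\alpha$ with the following property. Let $C$ be a cube contained in a window. Then $r_{l(C)}\le r_*$, and every shape of a cube containing $C$ agrees on $C$, up to relative error $1/n$, with a polynomial of degree at most $r_*$.*

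*Proof.* Only (D2) needs proof. Put $l=l(C)$, so that $l\ge\gamma\log n$. Suppose the shape $g$ was drawn on a cube of level $l'\le l$.

If $l'\ge l/2$, its degree is at most $1+2\log_2n/l$, which is bounded.

If $l'<l/2$, we use Markov's inequality for polynomials on the cube where $g$ was drawn. It bounds each derivative of order $j$ by $(2r_{l'}^22^{l'})^j\sup g$. The Taylor remainder of order $j$ on $C$, relative to $\inf g$, is thus at most $2(c\,2^{-l/2}\log^2n)^j$. This is less than $1/n$ for a large enough constant $j$. ∎

**Lemma 10.** *For a cube $C$, let $V_C$ be the space spanned by the constants and, if $\inf_Cf_0>0$, by the functions $\varphi/f_0$ with $\varphi$ a polynomial of degree at most $r_*$. With probability at least $1-1/n$, for all cubes with $|C|\ge n^{-2}$ and all $v\in V_C$,*
$$\Big|\sum_{X_i\in C}v(X_i)-n\int_Cvf_0\Big|\le c\,\sup_C|v|\,\big(\sqrt{\lambda_C\log n}+\log n\big).$$

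*Proof.* The space $V_C$ has bounded dimension. By Auerbach's lemma, it has a basis of functions of supremum norm one in which the coordinates of any $v$ are bounded by $\sup_C|v|$. Apply Bernstein's inequality to each basis function, and take a union bound over the at most $2n^2$ cubes. ∎

## References

[1] I. Castillo, Pólya tree posterior distributions on densities, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017), 2074–2102.

[2] I. Castillo and R. Mismer, Spike and slab Pólya tree posterior densities: adaptive inference, *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021).

[3] I. Castillo and T. Randrianarisoa, Optional Pólya trees: posterior rates and uncertainty quantification, arXiv:2110.05265; *Electron. J. Stat.* 16 (2022), 6267–6312.

[4] I. Castillo and V. Ročková, Uncertainty quantification for Bayesian CART, *Ann. Statist.* 49 (2021), 3482–3509.

[5] M. D. Cattaneo, J. M. Klusowski and P. M. Tian, On the pointwise behavior of recursive partitioning and its implications for heterogeneous causal effect estimation, arXiv:2211.10805.

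[6] A. Cohen, R. DeVore, P. Petrushev and H. Xu, Nonlinear approximation and the space $BV(\mathbb R^2)$, *Amer. J. Math.* 121 (1999).

[7] S. Ghosal and A. van der Vaart, *Fundamentals of Nonparametric Bayesian Inference*, Cambridge University Press, 2017.

[8] M. Giordano, A. Kirichenko and J. Rousseau, Nonparametric Bayesian intensity estimation for covariate-driven inhomogeneous point processes, arXiv:2312.14073.

[9] M. Hoffmann, J. Rousseau and J. Schmidt-Hieber, On adaptive posterior concentration rates, *Ann. Statist.* 43 (2015).

[10] R. Z. Khasminskii, A lower bound on the risks of non-parametric estimates of densities in the uniform metric, *Theory Probab. Appl.* 23 (1979).

[11] O. Lepski, Multivariate density estimation under sup-norm loss: oracle approach, adaptation and independence structure, *Ann. Statist.* 41 (2013).

[12] L. Liu and L. Ma, Spatial properties of Bayesian unsupervised trees, *Proc. Mach. Learn. Res.* 247 (2024), 3556–3581.

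[13] L. Ma, Adaptive shrinkage in Pólya tree type models, *Bayesian Anal.* 12 (2017).

[14] Z. Naulet, Adaptive Bayesian density estimation in sup-norm, *Bernoulli* 28 (2022).

[15] R. Willett and R. Nowak, Multiscale Poisson intensity and density estimation, *IEEE Trans. Inform. Theory* 53 (2007).

[16] W. H. Wong and L. Ma, Optional Pólya tree and Bayesian inference, *Ann. Statist.* 38 (2010), 1433–1459.
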